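# Optimal Degrees for Left-perfect Matchings in Random Bipartite Graphs: The Exact Search Cost of Open Addressing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ left nodes draws a random ordered list of $m$ right nodes. After seeing the lists, we keep a prefix of each one so that the resulting graph has a left-perfect matching. How small can the average left degree be? This is the successful search cost of an optimally arranged open-addressing hash table, studied by Rivest (1978) and by Gonnet and Munro (1979). We prove that for uniformly random lists it converges at every load, including full tables, and we give an explicit variational formula for the limit. For $n=m$ the limit is the constant, about $1.83$, that was observed in simulations. Double hashing has the same limit. No distribution of the lists has a smaller expected cost than the uniform one, for any $n$ and $m$. The results hold for right nodes of any fixed capacity, and they give the optimal search cost of $d$-ary cuckoo hashing below its load threshold. Finally, we determine all degree distributions that can be attained at a given load.

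## 1 Introduction

Let $S$ be a set of $n$ left nodes and $T$ a set of $m$ right nodes. Every right node has a fixed *capacity* $\ell\ge1$, and $n\le\ell m$. Each $x\in S$ has a *list* $(h_1(x),\dots,h_m(x))$, which is a permutation of $T$. The lists are independent and have a common distribution, called the *scheme*. The edge $\{x,h_j(x)\}$ has *rank* $j$.

A *matching* has at most one edge at each left node and at most $\ell$ edges at each right node. It is *left-perfect* if it covers $S$. A degree sequence $(d_x)_{x\in S}$ is *feasible* if some left-perfect matching uses an edge of rank at most $d_x$ at every $x$. For $d\in\{2,3,\dots\}\cup\{\infty\}$ let
$$\Delta_d=\min\Big\{\frac1n\sum_{x\in S}d_x \;:\; (d_x)_{x\in S}\text{ is feasible and all }d_x\le d\Big\},$$
with $\min\emptyset=\infty$. Equivalently, $\Delta_d$ is the minimum average rank of a left-perfect matching with ranks at most $d$.

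We want to find the limit of $\Delta_d$ when $n/m$ tends to a constant $c$, the best scheme, and the possible distributions of feasible degree sequences.

### 1.1 Motivation and Related Work

Dietzfelbinger and Rink [6] asked how a given average degree should be distributed over the left nodes to make a left-perfect matching most likely. They showed that one or two adjacent degrees are best. In their model the neighbors are uniformly random, and the degrees are drawn before the neighbors. Average degree $2$ then supports only load $1/2$, and no constant average degree supports load $1$. We drop both restrictions.

The resulting question is a classical one about hashing. Left nodes are keys, right nodes are buckets of size $\ell$, and lists are probe sequences. Then $\Delta_\infty$ is the average number of probes in a successful search when the keys are arranged optimally. Rivest [21] and Gonnet and Munro [11] studied such arrangements, and the simulations in [11] suggested a cost of about $1.83$ for full tables. Yao [25] proved a bound of $O(1)$ for a class of schemes that contains double hashing. For tables in which each key takes its first free cell and never moves, he had shown that uniform hashing is asymptotically optimal, with cost $\frac1c\ln\frac1{1-c}$ [24].

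For uniform lists, $\ell=1$ and $n=m$, the same quantity is the optimum of the random assignment problem whose rows are random permutations. In market design it is the average rank of the rank-minimizing assignment [17, 18]. Parviainen [19] used Aldous's $\zeta(2)$ theorem [2] to place it asymptotically between $\pi^2/6$ and $2$. We know of no earlier determination of the limit or proof that it exists.

For finite $d$ we are in the setting of $d$-ary cuckoo hashing. The load threshold for $\Delta_d<\infty$ is known for uniform lists (see [5, 14] and the references there) and for double hashing [15]. Xu et al. [23] recently proved Walzer's conjecture that no scheme has a larger threshold. These results concern the existence of an arrangement. Cost-optimal arrangements were studied computationally by Zentgraf, Timm and Rahmann [26].

Several of our tools come from earlier work.

- Section 2.1 uses the interpolation method [10] with adaptively chosen fields, in the spirit of [3]. We combine it with Harris's inequality, so that nothing has to be assumed about the scheme.
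- Section 2.2 follows Aldous's route [1, 2] from a distributional fixed point to a fractional matching. See [8, 9] for sparse graphs with independent atomless edge weights.
- Claim 1 is the known substitutes property of assignment valuations [20, 22]. Its unweighted form is the central observation of [6].
- Section 3 is related to the concavity of expected matroid rank under independent sampling [7]. Theorem 2 is a weighted counterpart of the extremality theorem of [23].

### 1.2 Results

A scheme is *pairwise uniform* if, for all $i\ne j$, the pair $(h_i(x),h_j(x))$ is uniform on the pairs of distinct right nodes. The *uniform scheme*, in which all permutations are equally likely, is pairwise uniform. So is *double hashing*, where $m$ is prime and $h_j=u+jv \bmod m$ for random $u$ and $v\neq0$. We write "whp" for "with probability $1-o(1)$".

Let $\mathrm{Po}(\lambda)$ denote a Poisson variable with mean $\lambda$. For $q\in[0,1]$ put
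$$g(q)=\sup_{\lambda\ge0}\big[\,\mathrm E\min\{\ell,\mathrm{Po}(\lambda)\}-(1-q)\lambda\,\big].$$
The expectation has derivative $\Pr(\mathrm{Po}(\lambda)<\ell)$, which decreases in $\lambda$. Hence
$$g(q)=\ell\cdot\Pr(\mathrm{Po}(\lambda)>\ell)\qquad\text{if } q=\Pr(\mathrm{Po}(\lambda)\ge\ell).\tag{1}$$
So $g$ increases continuously from $g(0)=0$ to $g(1)=\ell$. For $\ell=1$ we have $g(q)=q+(1-q)\ln(1-q)$. Define
$$\Delta^*_d(c)=\sup\Bigg[\ \sum_{t\ge0}\ \prod_{s=\max\{1,\,t-d+1\}}^{t}q_s\;-\;\frac1c\sum_{s\ge1}g(q_s)\Bigg].\tag{2}$$
The supremum is over all sequences $1\ge q_1\ge q_2\ge\dots\ge0$ with finitely many nonzero terms, and the empty product is $1$. For finite $d$ let $c_d^*=\inf_{0<q\le1}g(q)/q^d$.

**Theorem 1.** *Let $m\to\infty$ and $n/m\to c\in(0,\ell]$.*

*(i) For every $d$, every real $z<\Delta_d^*(c)$ and every scheme, $\Pr(\Delta_d\le z)\le e^{-\Omega(n)}$. The bound does not depend on the scheme.*

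*(ii) The value $\Delta^*_\infty(c)$ is finite. For pairwise uniform schemes, $\Delta_\infty\to\Delta_\infty^*(c)$ in probability and in expectation.*

*(iii) Let $d$ be finite, $d\ell\ge3$ and $c<c_d^*$. Then $\Delta_d^*(c)$ is finite, and for pairwise uniform schemes $\Delta_d\to\Delta_d^*(c)$ in probability.*

For $c>c_d^*$, long constant sequences in (2) give $\Delta_d^*(c)=\infty$. So $c_d^*$ is the known load threshold, and (iii) covers all loads below it.

If the keys are drawn independently from a universe, every fixed hash function defines a scheme. By a union bound, (i) therefore holds even if the hash function is selected from a family of size $2^{o(n)}$ after the keys are known. Repeated probes do not help, since deleting repetitions only lowers ranks.

For $d=\infty$ the formula reduces to a one-dimensional recursion.

**Proposition 1.** *We have $c\,\Delta_\infty^*(c)=\lim_{K\to\infty}W_K(c)$, where*
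$$W_0=0,\qquad W_{K+1}(c)=c+\max_{0\le q\le1}\big[\,W_K(cq)-g(q)\,\big].$$
*For $\ell=1$ we have $1.83<\Delta^*_\infty(1)\le1.85$.*

The table shows approximate values for $\ell=1$. They come from a numerical evaluation without certified error bounds, and no proof uses them.

| load $c$ | 0.5 | 0.8 | 0.9 | 0.99 | 1 |
|---|---|---|---|---|---|
| optimal arrangement, $\Delta_\infty^*(c)$ | 1.26 | 1.49 | 1.61 | 1.79 | 1.83 |
| first free cell, $\frac1c\ln\frac1{1-c}$ | 1.39 | 2.01 | 2.56 | 4.65 | $\infty$ |

To state the other results we give the edges weights. A *weight vector* $a=(a_1,\dots,a_k)$ consists of nonnegative integers, and we set $a_j=0$ for $j>k$. An edge of rank $j$ has weight $a_j$, and $M(a)$ is the maximum weight of a matching.

**Theorem 2.** *For all $n\le\ell m$, the uniform scheme minimizes $\mathrm E\,\Delta_\infty$ among all schemes. It also maximizes $\mathrm E\,M(a)$ for every weight vector $a$.*

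For a bounded random variable $P\ge0$, called a *price*, with independent copies $P_1,\dots,P_k$, let
$$U_a(P)=\mathrm E\max\{0,\,a_1-P_1,\dots,a_k-P_k\}.$$
Define
$$\Gamma(c,a)=\inf_P\Big[\,c\,U_a(P)+\sum_{s\ge1}g\big(\Pr(P\ge s)\big)\Big],\tag{3}$$
where the infimum is over integer-valued prices. If $K\ge\max_ja_j$, we may restrict it to $P\le K$. Note that $\Gamma(c,a)$ is $K$-Lipschitz in $c$.

Call a probability mass function $\rho$ on the positive integers *attainable* if, for every $\varepsilon>0$, whp some feasible degree sequence has an empirical distribution within total variation distance $\varepsilon$ of $\rho$.

**Theorem 3.** *Let $m\to\infty$ and $n/m\to c\in(0,\ell]$. For pairwise uniform schemes, $\rho$ is attainable if and only if*
$$c\sum_j\rho(j)\,a_j\le\Gamma(c,a)\quad\text{for all nonincreasing weight vectors }a.\tag{4}$$
*If (4) fails, then $\rho$ is not attainable by any sequence of schemes.*

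**Overview of the paper.** Section 2 is the core of the paper and proves Theorem 1. Sections 3 and 4 prove Theorems 2 and 3. Appendix A contains the expansion estimates used in Section 2.3, and Appendix B proves Proposition 1.

## 2 The Limit of the Minimum Average Degree

We state three lemmas, derive Theorem 1 from them, and then prove them in turn. The first two determine the maximum weight of a matching.

**Lemma 1.** *Let $a$ be a weight vector of length $k\le m$ with entries at most $K$. For every scheme, $\mathrm E\,M(a)\le m\,\Gamma(n/m,a)+K\sqrt n$.*

**Lemma 2.** *Let $a$ be fixed and $n/m\to c$. If the lists are independent and each has a pairwise uniform distribution, not necessarily the same one, then $\liminf \mathrm E\,M(a)/m\ge\Gamma(c,a)$.*

Changing one list changes $M(a)$ by at most $K$. So the bounded differences inequality [16] gives
$$\Pr\big(|M(a)-\mathrm E\,M(a)|\ge\varepsilon n\big)\le2e^{-2\varepsilon^2n/K^2}.\tag{5}$$

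To connect weights and degrees, we allow left nodes to stay unmatched at a penalty. Let $n\Delta_{d,K}$ be the minimum cost of a matching with ranks at most $d$, where an edge costs its rank and an unmatched left node costs $K$. Then
$$\Delta_d\ge\Delta_{d,K}=K-M(a)/n,\qquad\text{where } a_j=K-j \text{ for } j\le\min\{d,K\}.\tag{6}$$
The third lemma says that little is lost in this inequality.

**Lemma 3.** *Assume the hypotheses of Theorem 1 (ii) or (iii). If $c=\ell$, assume also that $n=\ell m$. There are constants $\varepsilon_K\to0$ such that whp $\Delta_d\le\Delta_{d,K}+\varepsilon_K$ for all $K$. For $d=\infty$ the failure probability is $O(m^{-2})$.*

*Proof of Theorem 1.* Take $a$ as in (6) and a price $P$ in $\{0,\dots,K\}$, and let $q_s=\Pr(P\ge s)$. Then
$$K-U_a(P)=\sum_{t=0}^{K-1}\Pr\big(j+P_j>t\text{ for all }j\le \min\{d,K\}\big)=\sum_{t=0}^{K-1}\ \prod_{s=\max\{1,t-d+1\}}^tq_s .$$
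Hence $\Delta^*_{d,K}(c):=K-\Gamma(c,a)/c$ increases to $\Delta_d^*(c)$ as $K\to\infty$.

For (i), choose $K$ with $\Delta^*_{d,K}(c)>z$ and apply Lemma 1, (5) and (6).

For pairwise uniform schemes, Lemmas 1 and 2 and (5) show that $\Delta_{d,K}\to\Delta^*_{d,K}(c)$ in probability and in expectation. By Lemma 3, for each fixed $K$ we have whp
$$\Delta_d\le\Delta^*_{d,K}(c)+\varepsilon_K+o(1).$$
Together with (i), this shows that $\Delta_d^*(c)$ is finite and is the limit of $\Delta_d$ in probability. Since $\Delta_\infty\le m$ always holds, the failure event of Lemma 3 contributes $O(1/m)$ to $\mathrm E\,\Delta_\infty$. So this expectation converges too.

If $c=\ell$ and $n<\ell m$, add $\ell m-n=o(m)$ left nodes. This cannot decrease the total cost, so the upper bounds carry over. ∎

### 2.1 No Scheme Beats Independent Prices

Here we prove Lemma 1. We allow a left node $x$ to have an arbitrary weight function $w_x:T\to\{0,\dots,K\}$. A list corresponds to $w_x(h_j(x))=a_j$. A *singleton* $(v,s)$ is a left node with weight $s$ at $v$ and weight $0$ elsewhere.

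For a finite collection $X$ of left nodes let $M(X)$ be the maximum weight of a matching. For two further left nodes put
$$I_X(x,y)=M(X+x)+M(X+y)-M(X+x+y)-M(X).$$

**Claim 1.** *For any three further left nodes $x,y,z$, whose weight functions may coincide,*
$$I_X(x,y)\ge\min\{I_X(x,z),I_X(y,z)\}.$$
*In particular, $I_X(x,y)\ge0$.*

*Proof of Claim.* Split every right node into $\ell$ nodes of capacity one. Take optimal matchings $N$ for $X+x+y$ and $N'$ for $X+z$. Their union consists of alternating paths and cycles. Each of $x,y,z$ is an end of a path, possibly of length zero.

The path starting at $x$ enters left nodes only by edges of $N'$, so it does not contain $y$. Thus the path of $z$ misses $x$ or $y$. By symmetry we may assume that it misses $x$.

Exchange the edges of $N$ and $N'$ on the paths that contain $y$ or $z$. This yields matchings for $X+x+z$ and for $X+y$ with the same total weight. Therefore
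$$M(X+x+y)+M(X+z)\le M(X+x+z)+M(X+y),$$
which says $I_X(x,y)\ge I_X(x,z)$. Taking $w_z=0$ in the first statement gives the second. □

Let $P_v\in\{0,\dots,K\}$ be the decrease of $M(X)$ when the capacity of $v$ is lowered by one. A new left node either stays unmatched or takes one unit of capacity, so
$$M(X+x)-M(X)=\max\big\{0,\ \max_v\,(w_x(v)-P_v)\big\}.\tag{7}$$
For the singleton $(v,K)$ this gain is $K-P_v$. Since $I_X\ge0$, *adding left nodes never decreases $P_v$*.

Fix a price $P$ in $\{0,\dots,K\}$. We must bound $\mathrm E\,M(a)$ by the corresponding value in (3). By continuity we may assume $\Pr(P=0)>0$. For $1\le s\le K$ put
$$q_s=\Pr(P\ge s),\qquad r_s=\mathrm E(s-P)^+=\sum_{i=1}^s(1-q_i)>0 .$$

For $t\in[0,1]$ and $\lambda=(\lambda_{v,s})\ge0$, let $X$ consist of $\mathrm{Po}(tn)$ lists drawn from the scheme and $\mathrm{Po}(\lambda_{v,s})$ copies of each singleton $(v,s)$, all independent. The numbers of left nodes of the finitely many types are independent Poisson variables. Define
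$$R(t,\lambda)=\mathrm E\,M(X),\qquad \Psi(t)=\max_{\lambda\ge0}\Big[R(t,\lambda)-\sum_{v,s}\lambda_{v,s}\,r_s\Big].$$
The maximum exists because $0\le R\le K\ell m$ and all $r_s$ are positive.

For bounded $f$ and $Z\sim\mathrm{Po}(\nu)$ we have $\frac{d}{d\nu}\mathrm Ef(Z)=\mathrm E[f(Z+1)-f(Z)]$. With (7) this gives
$$\frac{\partial R}{\partial\lambda_{v,s}}=\mathrm E(s-P_v)^+,\qquad \frac{\partial R}{\partial t}=n\,\mathrm E\max\{0,\,a_1-P_{h_1},\dots,a_k-P_{h_k}\},$$
where $h$ is a fresh list. Differentiating once more gives $|\partial^2R/\partial t^2|\le Kn^2$.

**Claim 2.** *If $\lambda$ attains the maximum in $\Psi(t)$, then $\frac{\partial R}{\partial t}(t,\lambda)\le n\,U_a(P)$.*

*Proof of Claim.* Increasing $\lambda_{v,s}$ does not increase the objective. Hence
$$\mathrm E(s-P_v)^+\le\mathrm E(s-P)^+\qquad\text{for all } v\in T\text{ and all integers } s\le K.\tag{8}$$
Fix the list $h$. For $b\ge0$, the maximum in $\partial R/\partial t$ is at most $b$ exactly when $P_{h_j}\ge a_j-b$ for all $j$. These events are increasing in the independent Poisson variables. By Harris's inequality [12], the probability of their intersection is at least the product of their probabilities. So the expected maximum does not decrease if we replace $P_{h_1},\dots,P_{h_k}$ by independent variables with the same marginal distributions.

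Now replace these variables, one at a time, by independent copies of $P$. Given all variables but the $j$-th, the maximum is a function of the form $p\mapsto b+(a_j-b-p)^+$ with an integer $b\ge0$. By (8), no replacement decreases its expectation. The final expectation is $U_a(P)$. □

Using a maximizer $\lambda$ for $t$ also at $t-\delta$, we obtain
$$\Psi(t)-\Psi(t-\delta)\le R(t,\lambda)-R(t-\delta,\lambda)\le\delta\, n\,U_a(P)+Kn^2\delta^2 .$$
Summing over a partition of $[0,1]$ and letting $\delta\to0$ yields $\Psi(1)\le\Psi(0)+n\,U_a(P)$.

At $t=0$ there are only singletons, and every right node takes its $\ell$ heaviest ones. With $\Lambda_{v,s}=\sum_{i\ge s}\lambda_{v,i}$, the objective in $\Psi(0)$ equals
$$\sum_{v\in T}\sum_{s=1}^K\Big[\mathrm E\min\{\ell,\mathrm{Po}(\Lambda_{v,s})\}-(1-q_s)\Lambda_{v,s}\Big]\le m\sum_{s=1}^Kg(q_s).$$
Thus $R(1,0)\le\Psi(1)\le n\,U_a(P)+m\sum_sg(q_s)$. Finally,
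$$|R(1,0)-\mathrm E\,M(a)|\le K\,\mathrm E|\mathrm{Po}(n)-n|\le K\sqrt n .$$
Taking the infimum over $P$ proves Lemma 1. ∎

### 2.2 Pairwise Uniform Schemes Attain the Bound

Here we prove Lemma 2. We construct a self-consistent price and then use it to build a fractional matching.

Fix $\varepsilon>0$. To break ties let $w_j=a_j+\xi_j$ for $j\le k$, where the $\xi_j$ are independent and uniform on $[0,\varepsilon]$. Given a real-valued price $P$ with independent copies $P_1,\dots,P_k$, define the *bids*
$$B_j=w_j-\max\big\{0,\ \max_{i\ne j}\,(w_i-P_i)\big\}.$$
Let $\Pi$ be a Poisson point process on $\mathbb R$ whose intensity measure is $c$ times the sum of the laws of $B_1,\dots,B_k$. This measure is finite and has no atoms. For a finite multiset of reals, let $\mathrm{top}_i$ denote its $i$-th largest positive element, or $0$ if there is no such element.

Consider the map that sends the law of $P$ to the law of $\mathrm{top}_\ell(\Pi)$. It acts on the laws on $[0,\max_ja_j+\varepsilon]$, is weakly continuous, and preserves the stochastic order. Its iterates starting from $P=0$ therefore increase to a fixed point. From now on $P$ is this fixed point:
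$$P\ \text{ has the same law as }\ \mathrm{top}_\ell(\Pi).\tag{9}$$
Put $\theta_j=\Pr(B_j>P_j)$, and note that $B_j$ and $P_j$ are independent.

**Claim 3.** $\ c\sum_ja_j\theta_j\ge\Gamma(c,a)-c\varepsilon$.

*Proof of Claim.* The event $B_j>P_j$ says that $w_j-P_j$ is positive and exceeds all other $w_i-P_i$. These events are disjoint, and ties have probability zero. Hence
$$c\varepsilon+c\sum_ja_j\theta_j\ \ge\ c\sum_j\mathrm E\big[w_j\mathbf 1_{B_j>P_j}\big]\ \ge\ c\,U_a(P)+c\sum_j\mathrm E\big[P_j\mathbf 1_{B_j>P_j}\big].\tag{10}$$

The Mecke formula [13] states that $\mathrm E\sum_{\beta\in\Pi}f(\beta,\Pi-\beta)=\int\mathrm Ef(\beta,\Pi)\,d\nu(\beta)$ for $f\geq0$, where $\nu$ is the intensity measure. By (9), the last term of (10) therefore equals
$$\mathrm E\sum_{\beta\in\Pi}\mathrm{top}_\ell(\Pi-\beta)\,\mathbf 1_{\beta>\mathrm{top}_\ell(\Pi-\beta)} .$$
If $\Pi$ has at most $\ell$ positive points, this sum is zero. Otherwise exactly the $\ell$ largest points contribute, and each contributes $\mathrm{top}_{\ell+1}(\Pi)$. In both cases the sum is $\ell\cdot\mathrm{top}_{\ell+1}(\Pi)$.

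The number of points of $\Pi$ above $s\ge0$ is Poisson distributed. So (1) and (9) give $\ell\Pr(\mathrm{top}_{\ell+1}(\Pi)>s)=g(\Pr(P>s))$. The right-hand side of (10) is thus
$$c\,U_a(P)+\int_0^\infty g\big(\Pr(P>s)\big)\,ds.\tag{11}$$

It remains to round the price. For $\tau\in[0,1)$ let $P^\tau=\lceil P-\tau\rceil$. Then $\Pr(P^\tau\ge s)=\Pr(P>s-1+\tau)$ for integers $s\ge1$. Since the $a_j$ are integers,
$$\max\big\{0,\max_j(a_j-P_j^\tau)\big\}=\big\lfloor\tau+\max\{0,\max_j(a_j-P_j)\}\big\rfloor .$$
Hence (11) is the average over $\tau$ of the bracket in (3) at $P^\tau$. It is therefore at least $\Gamma(c,a)$. □

Let $G$ be the graph of all edges of rank at most $k$, labeled with their ranks. Consider an edge $e=\{x,v\}$ with $x\in S$. Let $H_r(e)$ be the ball of radius $r$ around $x$ if $r$ is odd, and around $v$ if $r$ is even. Then $H_1(e)\subseteq H_2(e)\subseteq\cdots$. The nodes at distance exactly $r$ from the center are right nodes, and we call them *boundary nodes*.

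Define a random tree $\mathcal T_j$ as follows. Start with a left node that has $k$ edges, of ranks $1,\dots,k$. The one of rank $j$ is the root edge $e$. To *expand* a right node, attach to it, independently for each $i\le k$, a $\mathrm{Po}(c)$ number of new left nodes by edges of rank $i$. The other $k-1$ edges of each new left node lead to new right nodes. Every right node is expanded once.

**Claim 4.** *Fix $r$ and $j\le k$, and let $e=\{x,h_j(x)\}$. The law of $H_r(e)$ in $G$, up to isomorphism, converges in total variation to the law of $H_r(e)$ in $\mathcal T_j$. The convergence is uniform in $x$.*

*Proof of Claim.* Explore $G$ from $x$. To expand a right node $v$, reveal all its unseen left neighbors together with their $k$ edges. Suppose that a bounded number of nodes has been seen so far. The unseen lists are independent, and each is conditioned to have no expanded node among its first $k$ entries. This event has probability $1-O(1/m)$. Pairwise uniformity gives the following.

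- An unseen left node is joined to $v$ by an edge of rank $i$ with probability $1/m+O(m^{-2})$.
- It is adjacent to $v$ and to another seen node with probability $O(m^{-2})$.
- Two given unseen left nodes share $v$ and a further neighbor with probability $O(m^{-3})$.

So the expansion creates a cycle with probability $O(1/m)$, and the numbers of new neighbors of the different ranks converge to independent $\mathrm{Po}(c)$ variables. The ball in $\mathcal T_j$ is almost surely finite, and the claim follows. □

On a ball $H_r(e)$ that is a tree we run the following experiment. Each edge $e'$ of rank $i$ gets an independent weight $w_{e'}$ distributed as $w_i$. It also gets a price $\pi_{e'}$ and a bid $\beta_{e'}$:

- If the right end of $e'$ is a boundary node, then $\pi_{e'}$ is an independent copy of $P$.
- Otherwise $\pi_{e'}$ is $\mathrm{top}_\ell$ of the bids of the other edges at its right end.
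- The bid is $\beta_{e'}=w_{e'}-\max\{0,\max_{e''}(w_{e''}-\pi_{e''})\}$, where $e''$ ranges over the other edges at its left end.

These recursions are well founded on a finite tree. We *select* $e'$ if $\beta_{e'}>\pi_{e'}$.

At a left node at most one edge is selected, because a selected edge is the unique maximizer of $w_{e'}-\pi_{e'}$ there. At a right node that is not on the boundary, at most $\ell$ edges are selected. Indeed, among any $\ell+1$ of its edges, the one with the smallest bid has $\beta_{e'}\le\pi_{e'}$.

Let $f_r(e)$ be the probability that $e$ is selected in the experiment on $H_r(e)$. It is a function of that ball. In $G$ define
$$y_e=\min\{f_r(e),f_{r+1}(e)\}$$
if $H_{r+1}(e)$ is a tree, and $y_e=0$ otherwise. One of the two balls is centered at the left end of $e$ and is the same for all edges there. The other is centered at the right end and is the same for all edges there. Hence $y$ sums to at most $1$ at each left node and to at most $\ell$ at each right node. The bipartite matching polytope is integral, so
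$$M(a)\ge\sum_ea_{\mathrm{rank}(e)}\,y_e .$$

In $\mathcal T_j$, the ball $H_{r+1}(e)$ arises from $H_r(e)$ by expanding the boundary nodes on one side of $e$. Each expanded node influences the selection of $e$ only through the price on its edge toward $e$. By (9), averaged over the expansion, these prices are again independent copies of $P$.

Therefore $(f_r(e))_{r\ge1}$ is a bounded martingale in $\mathcal T_j$, with $f_1(e)=\theta_j$. It converges in $L^1$, so $\mathrm E\min\{f_r(e),f_{r+1}(e)\}\to\theta_j$ as $r\to\infty$. Let first $m\to\infty$, using Claim 4, and then $r\to\infty$. We obtain
$$\liminf\mathrm E\,M(a)/m\ \ge\ c\sum_ja_j\theta_j\ \ge\ \Gamma(c,a)-c\varepsilon .$$
Since $\varepsilon$ was arbitrary, Lemma 2 follows. ∎

### 2.3 Covering the Last Left Nodes Is Cheap

Here we prove Lemma 3. We show that expansion confines most of the optimal dual variables to a bounded interval. For $A\subseteq T$ let $e_k(A)$ be the number of left nodes whose first $k$ list entries all lie in $A$. The next lemma is proved in Appendix A.

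**Lemma 4.** *Let the scheme be pairwise uniform.*

*(a) If $d$ is finite, $d\ell\ge3$ and $n/m\to c<c_d^*$, then there is an $\eta\in(0,1)$ such that whp $e_d(A)\le(1-\eta)\ell|A|$ for all $A\subseteq T$.*

*(b) For every $\sigma<1$ there is a $k$ such that, with probability $1-O(m^{-2})$, we have $e_k(A)\le\frac34\ell|A|$ whenever $|A|\le\sigma m$.*

*(c) Let $n=\ell m$. There is a constant $C$ such that the following holds with probability $1-O(m^{-2})$. For every $Z\subseteq T$ with $1\le|Z|\le m/2$, at least $\frac32\ell|Z|$ left nodes have an edge of rank at most $\lceil C\ln(em/|Z|)\rceil$ into $Z$.*

For finite $d$ we assume the event in (a) and put $k=d$. Hall's theorem then gives $\Delta_d<\infty$. For $d=\infty$ we put $\eta=1/4$ and assume the event in (b). Here we take $\sigma\in(c/\ell,1)$ if $c<\ell$. If $n=\ell m$, we take $\sigma=1/2$ and also assume the event in (c). The rest of the proof is deterministic.

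Take an optimal left-perfect matching, and let it assign $x$ to $v(x)$ by an edge of rank $j(x)$. By linear programming duality and total unimodularity there are integers $p_v\ge0$ such that
$$u_x:=j(x)+p_{v(x)}=\min_{j\le d}\,\big(j+p_{h_j(x)}\big)\qquad\text{for all }x,\tag{12}$$
and every $v$ with $p_v>0$ is *saturated*, that is, matched $\ell$ times.

If $n=\ell m$, all right nodes are saturated. In this case we subtract an integer median of the $p_v$ from all $p_v$ and $u_x$. Then at most $m/2$ of the $p_v$ are positive and at most $m/2$ are negative. In every case (12) holds, and
$$n\Delta_d=\sum_xu_x-\ell\sum_vp_v .$$

Let $L=\lfloor K/2\rfloor$, $u'_x=\min\{u_x,L\}$ and $p'_v=\max\{p_v,-L\}$. Consider a matching that attains $\Delta_{d,K}$, and let it leave $b$ left nodes unmatched. By (12), each of its edges $\{x,v\}$ has rank at least $u_x'-p_v'$.

The sum of $u_x'$ over its edges is at least $\sum_xu_x'-Lb$. The sum of $p'_v$ over its edges is at most $\ell\sum_vp'_v+Lb$. The latter is clear if all $p_v\ge0$, and for $n=\ell m$ it holds because exactly $b$ units of capacity are unused. The penalties add $Kb\ge2Lb$. Hence $n\Delta_{d,K}\ge\sum_xu'_x-\ell\sum_vp'_v$, that is,
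$$n(\Delta_d-\Delta_{d,K})\le\sum_x(u_x-L)^++\ell\sum_v(-L-p_v)^+.\tag{13}$$

*The first sum.* For integers $t\ge0$ let $A_t=\{v:p_v>t\}$ and $Y_t=\{x:u_x>t\}$. The nodes of $A_t$ are saturated by nodes of $Y_t$, so $\ell|A_t|\le|Y_t|$. For $d=\infty$ and large $m$ we also have $|A_t|\le\sigma m$. By (12), the first $k$ list entries of each $x\in Y_{t+k}$ lie in $A_t$. Hence
$$|Y_{t+k}|\le e_k(A_t)\le(1-\eta)\ell|A_t|\le(1-\eta)|Y_t| .$$
The first sum in (13) is therefore
$$\sum_{t\ge L}|Y_t|\le n\sum_{t\ge L}(1-\eta)^{\lfloor t/k\rfloor}.$$

*The second sum.* It vanishes unless $n=\ell m$. In that case let $Z_t=\{v:p_v<-t\}$ for integers $t\ge0$, so that $|Z_t|\le m/2$. Say that $t$ has *level* $i$ if
$$(2/3)^{i+1}m<|Z_t|\le(2/3)^im,$$
and put $k_i=\lceil C(i+2)\rceil$.

Suppose that $t\ge k_i$ has level $i$. By (c), at least $\frac32\ell|Z_t|$ left nodes have an edge of rank at most $k_i$ into $Z_t$. By (12), each of them satisfies $p_{v(x)}<u_x<k_i-t$ and is therefore matched into $Z_{t-k_i}$. So $|Z_{t-k_i}|\ge\frac32|Z_t|$, and $t-k_i$ has a smaller level than $t$.

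The level is nondecreasing in $t$. It follows that at most $k_i$ values of $t$ have level $i$, and all of them are less than $k_0+\dots+k_i$. Thus
$$\sum_v(-L-p_v)^+=\sum_{t\ge L}|Z_t|\le m\sum_{i:\ k_0+\dots+k_i>L}k_i\,(2/3)^i .$$

After division by $n$, both terms of (13) are bounded by tails of convergent series that do not depend on $m$. This proves Lemma 3. ∎

## 3 Optimality of Uniform Lists for All Sizes

We now prove Theorem 2. Fix $a$, and let $F(\mu)=\mathrm E\,M(a)$ under the scheme $\mu$. We show that the polynomial $F$ is concave on the set of schemes. For $n=1$ it is linear, so let $n\ge2$.

Let $\delta$ be a difference of two schemes, so that $\sum_h\delta(h)=0$. Let $X$ consist of $n-2$ independent lists drawn from $\mu$. The second derivative of $F$ at $\mu$ in direction $\delta$ is
$$n(n-1)\,\mathrm E\sum_{h,h'}\delta(h)\delta(h')\,M(X+h+h')=-n(n-1)\,\mathrm E\sum_{h,h'}\delta(h)\delta(h')\,I_X(h,h').$$
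The equality holds because terms that do not depend on both $h$ and $h'$ sum to zero.

By Claim 1, for each integer $s\ge1$ the relation $I_X(h,h')\ge s$ is symmetric and transitive. So it is an equivalence relation on a subset of the lists. Let $\mathcal C_s$ be its set of classes. Since $I_X$ takes nonnegative integer values,
$$\sum_{h,h'}\delta(h)\delta(h')\,I_X(h,h')=\sum_{s\ge1}\sum_{Q\in\mathcal C_s}\Big(\sum_{h\in Q}\delta(h)\Big)^2\ge0 .$$
Thus $F$ is concave.

Relabeling the right nodes does not change $F$, and the average of any scheme over all relabelings is the uniform scheme. By Jensen's inequality, the uniform scheme maximizes $F$.

For $a_j=m+1-j$, $j\le m$, all edges have positive weight, so every optimal matching is left-perfect. Then $M(a)=n(m+1-\Delta_\infty)$, which gives the statement about $\Delta_\infty$. ∎

## 4 The Attainable Degree Distributions

We now prove Theorem 3. If $(d_x)$ is feasible and $a$ is nonincreasing, then $M(a)\ge\sum_xa_{d_x}$. So Lemma 1 shows that (4) is necessary for every sequence of schemes.

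Conversely, assume (4) and let the scheme be pairwise uniform. Put $R_i=\rho(1)+\dots+\rho(i)$. Fix $\varepsilon>0$, and choose $k$ with $R_k\ge1-\varepsilon$. For a matching $N$ and $i\le k$, let $\phi_i(N)$ be the number of its edges of rank at most $i$, divided by $n$.

Let $z$ be a rational probability vector of length $k$. A multiple of $(z_j+\dots+z_k)_{j\le k}$ is a nonincreasing weight vector. By Lemma 2, (4) and (5), whp
$$\max_N\sum_{i\le k}z_i\big(\phi_i(N)-R_i\big)\ge-\varepsilon .$$
Apply this to a finite set of vectors $z$ that is $\varepsilon$-dense in the $1$-norm. Then whp the inequality holds for all probability vectors $z$, with $-2\varepsilon$ on the right. By the minimax theorem, some convex combination of the vectors $\phi(N)$ has $i$-th coordinate at least $R_i-2\varepsilon$ for every $i$. By Carathéodory's theorem, $k+1$ matchings suffice.

We merge these matchings two at a time, by cutting alternating paths as in [4]. Consider $\tau\phi(N)+(1-\tau)\phi(N')$, and split the right nodes into nodes of capacity one. The union of $N$ and $N'$ consists of paths and cycles. Delete $O(\sqrt n)$ edges so that every component has at most $\sqrt n$ edges. In each component independently, keep the edges of $N$ with probability $\tau$, and otherwise those of $N'$.

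The result is a matching, and each of the $k$ edge counts has variance $O(n^{3/2})$. So for some outcome, the vector $\phi$ is within $O(n^{-1/4})$ of $\tau\phi(N)+(1-\tau)\phi(N')$. After $k$ merges we have one matching $N$ with $\phi_i(N)\ge R_i-3\varepsilon$ for all $i\le k$.

Extend $N$ arbitrarily to a left-perfect matching, and sort the left nodes by the rank of their edge. Let $n_i=\lfloor(R_i-3\varepsilon)^+n\rfloor$ and $n_0=0$. For $i\le k$ give degree $i$ to the nodes in positions $n_{i-1}+1,\dots,n_i$, and give degree $m$ to the rest. This sequence is feasible, and its empirical distribution is within $4\varepsilon+o(1)$ of $\rho$. ∎

## 5 Conclusion

Formula (2) gives the smallest average successful search cost that open addressing with fixed probe sequences can achieve, for every load and bucket size. Uniform hashing and double hashing both attain it, and condition (4) describes all degree distributions that they or any other scheme can attain.

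We have not treated $\Delta_d$ at the threshold $c=c_d^*$, or the upper bound for $(d,\ell)=(2,1)$. It would also be interesting to know how quickly a table can be updated while its search cost stays within $\varepsilon$ of $\Delta_\infty^*(c)$.

## Appendix A: Pairwise Uniform Lists Expand

We prove Lemma 4. Let $Z\subseteq T$ have size $\alpha m$, and let $J$ count the entries of $Z$ among the first $k$ entries of a list. Pairwise uniformity gives $\mathrm EJ=k\alpha$ and $\mathrm EJ^2\le k\alpha+(k\alpha)^2$. By the Cauchy–Schwarz inequality,
$$\Pr(J=0)\le\frac1{1+k\alpha}.\tag{14}$$
We first treat small sets.

**Claim 5.** *Let $d\ge2$ and $d\ell\ge3$. There is an $\varepsilon>0$ such that, with probability $1-O(m^{-d\ell/12})$, we have $e_d(A)\le\frac34\ell|A|$ whenever $|A|\le\varepsilon m$.*

*Proof of Claim.* We consider only edges of rank at most $d$. A violating set $A$ has $|A|\ge d$. It yields $b=\lceil\frac34\ell|A|\rceil$ left nodes with at most $4b/(3\ell)$ neighbors in total, where $\frac34d\ell\le b\le\ell\varepsilon m$.

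Fix $b$ left nodes and reveal their neighbors in a fixed order. A node has type $0$, $1$ or $2$ if none, exactly one, or at least two of its neighbors have appeared before. As long as at most $2b$ right nodes have appeared, the next node has type $i$ with probability at most $(2db/m)^i$.

Let $b_i$ be the number of nodes of type $i$. If there are at most $4b/(3\ell)$ neighbors in total, then
$$\tfrac d2\,(2b_0+b_1)\le d\,b_0+(d-1)\,b_1\le\frac{4b}{3\ell}.$$
So $2b_0+b_1\le8b/9$, and hence $b_1+2b_2\ge10b/9$.

Choose $\varepsilon$ so small that $2db/m\le1$. A union bound over the left nodes and their types bounds the failure probability for a given $b$ by
$$\binom nb\,3^b\Big(\frac{2db}m\Big)^{10b/9}\le\Big(3e\ell\,(2d)^{10/9}\,(b/m)^{1/9}\Big)^b .$$
For small $\varepsilon$ the base is at most $1/2$. The sum over $b\ge\frac34d\ell$ is then $O(m^{-d\ell/12})$. □

*Part (a).* Take $\varepsilon$ from Claim 5, and fix $c'\in(c,c_d^*)$. Add left nodes with uniform lists until there are $\lfloor c'm\rfloor$ of them. For the weight vector $a=(1,\dots,1)$ of length $d$ we have
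$$\Gamma(c',a)=\min_{q}\,[\,c'(1-q^d)+g(q)\,]=c'.$$
By Lemma 2, whp all but $o(m)$ left nodes of the enlarged graph can be matched with ranks at most $d$. So in that graph $e_d(A)\le\ell|A|+o(m)$ for all $A$.

Let $A^*$ maximize $e_d(A)-\ell|A|$ in the *original* graph among the sets with $|A|\ge\varepsilon m$. The added lists are independent of $A^*$. Put $\gamma=(c'-c)\varepsilon^d/4$. Whp at least $2\gamma m$ of the added lists have their first $d$ entries in $A^*$. Hence in the original graph $e_d(A)\le\ell|A|-\gamma m$ for all $A$ with $|A|\ge\varepsilon m$. Take $\eta=\min\{1/4,\gamma/\ell\}$.

*Part (b).* Take $\varepsilon$ from Claim 5 with $d=24$. Since $e_k\le e_{24}$ for $k\ge24$, this handles $|A|\le\varepsilon m$. By (14), a violation with $\varepsilon m\le|A|\le\sigma m$ has probability at most
$$2^{m+n}\big(1+k(1-\sigma)\big)^{-3\varepsilon m/4}.$$
This is at most $2^{-m}$ for a large constant $k$.

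*Part (c).* Let $|Z|=\alpha m$ and $y=\alpha\ln(e/\alpha)\in(0,1]$. By (14), the first $\lceil C\ln(e/\alpha)\rceil$ entries of a list miss $Z$ with probability at most $1/(1+Cy)\le(1+C)^{-y}$.

If $Z$ violates the statement, then all lists outside some set of $\lfloor3\alpha n/2\rfloor\le3n/4$ left nodes miss $Z$ in this sense. For a given $\alpha$, the probability that this happens for some $Z$ is at most
$$\binom m{\alpha m}\binom n{\lfloor3\alpha n/2\rfloor}(1+C)^{-yn/4}\le\exp\Big(yn\big(\tfrac52-\tfrac14\ln(1+C)\big)\Big).$$
For $C=e^{22}$ this is at most $e^{-3yn}\le m^{-3}$. Summing over the sizes of $Z$ completes the proof. ∎

## Appendix B: The Constant for Full Tables

We prove Proposition 1. By the proof of Theorem 1,
$$c\,\Delta^*_{\infty,K}(c)=\max\Big[\,c\sum_{t=0}^{K-1}q_1\cdots q_t-\sum_{s=1}^Kg(q_s)\Big],$$
where the maximum is over nonincreasing sequences in $[0,1]$. Sorting an arbitrary sequence into nonincreasing order decreases none of the products, so we may drop the order constraint. Splitting off $q_1$ then gives the stated recursion for $W_K(c)=c\,\Delta^*_{\infty,K}(c)$.

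Now let $\ell=1$. At $c=1$ and $d=\infty$, the sequence
$$(0.9993,\ 0.9988,\ 0.9967,\ 0.9913,\ 0.978,\ 0.946,\ 0.877,\ 0.75,\ 0.55,\ 0.3,\ 0.1)$$
gives the value $1.8303\ldots$ in (2). This proves the lower bound.

For the upper bound let $\kappa=0.15$ and $V(c)=g(c)+c-\kappa c^3$. Then $V\ge0$ on $[0,1]$ and $V(1)=1.85$. By induction, $W_K\le V$ follows from $V(c)\ge c+V(cq)-g(q)$. So it suffices to prove
$$g(c)+g(q)-g(cq)-cq\ \ge\ \kappa\,(c^3-c^3q^3)\qquad\text{for }c,q\in[0,1].\tag{15}$$

By continuity assume $0<c,q<1$. Put $y=\sqrt{cq}$, $\delta=c-q$ and $s_i=c^{i/2}-q^{i/2}$. We have $g(q)=\sum_{i\ge2}q^i/(i(i-1))$, and direct calculation gives
$$g(c)+g(q)-2g(y)=\sum_{i\ge2}\frac{s_i^2}{i(i-1)},\qquad c^3-y^3=\tfrac12\big(s_3^2+\delta^3+3y^2\delta\big),$$
$$2g(y)-g(y^2)-y^2=(1-y)\sum_{i\ge1}\frac{y^{2i+1}}{i(2i+1)}.\tag{16}$$

Write $c=ye^u$ and $q=ye^{-u}$. For $i\ge2$ we have $|\sinh(iu/2)|\ge\frac i2|\sinh u|$, which gives $s_i^2\ge\frac{i^2}4y^{i-2}\delta^2$. Also $\delta^3\le\delta^2=s_2^2$. Therefore
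$$\begin{aligned}
g(c)+g(q)-2g(y)-\kappa(c^3-y^3)&\ge\delta^2\Big(0.425+0.2y+\tfrac14\sum_{i\ge4}y^{i-2}\Big)-\tfrac32\kappa y^2\delta\\
&\ge\frac{\delta^2}{4(1-y)}-\tfrac32\kappa y^2\delta\ \ge\ -\tfrac94\kappa^2y^4(1-y).
\end{aligned}$$

Add (16) and subtract $\kappa(y^3-y^6)$. This shows that the left side of (15) minus its right side is at least $y^3(1-y)$ times
$$\frac13+\frac{y^2}{10}+\frac{y^4}{21}+\frac{y^6}{36}-\kappa(1+y+y^2)-\frac94\kappa^2y .$$
Since $y^4\ge2y^2-1$ and $y^6\ge3y^2-2$, this expression is at least $0.08-0.201y+0.128y^2$. That quadratic has negative discriminant and is therefore positive. This proves (15) and the proposition. ∎
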